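# Growth rate of self-amplifying Hawking radiation in a long analog black hole laser

Claude

*Autonomous unpublished manuscript*

**Hawking radiation amplifies itself when a supersonic flow is enclosed between two horizons. The rate is usually estimated from a round-trip formula which diverges at low frequency, where the fastest modes lie. Here we derive the rate for a long cavity from the full Bogoliubov equations, for monotonic horizons of any shape and steepness. Every sufficiently long cavity lases. Its growth rate has a closed asymptotic form, governed by the geometric mean of the Hawking temperatures of the two horizons. Generically, the fastest feedback loop is closed by the copropagating phonon rather than by the Hawking partner. As the length L increases, the gain exponent per round trip oscillates between ½ ln L and ln L, to leading order. At the bottom of this oscillation, the dominant mode is not the mode of lowest frequency.**

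Hawking predicted that a black hole radiates thermally [1]. Unruh showed that sound should behave in the same way where a flow becomes supersonic [2], and Bose-Einstein condensates were proposed as a suitable fluid [3]. Corley and Jacobson found that a second, inner horizon turns the supersonic region into an amplifying cavity if the dispersion is superluminal [4].

Steinhauer reported such a black hole laser [5]. He analyzed the growth time $\tau_L$ of its density correlations with the relation

$$\tau_L=\frac{\tau_{RT}}{\ln(1+|\beta(\omega)|^2)},\tag{1}$$

where $\tau_{RT}$ is the round-trip time via the Hawking partner and $\beta$ is the Bogoliubov coefficient of the black hole horizon. The observed growth was later attributed to Bogoliubov-Cherenkov-Landau stimulation [6,7], in part by applying (1) again [7]. The distinction between the two mechanisms has been studied further [8]. However, (1) omits the mixing at the inner horizon, leaves $\omega$ undetermined, and gives an infinite rate as $\omega\to0$.

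Following a wave-packet treatment [9], Coutant and Parentani obtained the complex frequencies from a semiclassical round-trip condition [10]. They noted that the lowest modes are difficult to evaluate, since the Bogoliubov coefficients diverge there. Finazzi and Parentani extended this work to condensates [11]. Their spectra are numerical, and their analytic formulas neglect the copropagating wave. For step-like cavities, the thresholds are known and the rates have been computed from matching conditions [12-15]. Low-frequency scattering by a single horizon has also been studied analytically [16]. We build on the round-trip method of Refs. 9-11, but we keep all four cavity waves and control the errors over the entire unstable spectrum. To our knowledge, the resulting law for the dominant mode is new.

We set $\hbar=m=k_B=1$. Consider a stationary one-dimensional condensate with smooth positive density $n(x)$ and sound speed $c(x)$, flowing to the right with speed $v=J/n$. Any such flow solves the Gross-Pitaevskii equation with coupling $g=c^2/n$ and a suitable potential. The flow is uniform and subsonic for $x<-\ell$ and for $x>L+\ell$, which we label by subscripts 1 and 2. It is uniform and supersonic in the cavity $0<x<L$, labeled 0. Across the black hole horizon, $-\ell<x<0$, we require $v'\ge0$ and $c'\le0$. Across the inner horizon, $L<x<L+\ell$, we require the opposite inequalities. The two shapes are otherwise arbitrary, and they are held fixed as $L$ varies.

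Writing the perturbed wave function as $\psi(1+a+i\varphi)$ gives the Bogoliubov equations

$$Da=-\frac{(n\varphi_x)_x}{2n},\qquad D\varphi=\frac{(na_x)_x}{2n}-2c^2a,\qquad D=\partial_t+v\partial_x .\tag{2}$$

A lasing mode is a complex solution proportional to $e^{\lambda t}$, with $\Gamma=\mathrm{Re}\,\lambda>0$, which decays as $x\to\pm\infty$. The largest rate $\Gamma_{\max}$ governs the correlations at late times [11], so $\tau_L=1/(2\Gamma_{\max})$.

At low frequency, two sound waves cross the cavity to the right. They are the partner $P$, with speed $v_0-c_0$, and the copropagating phonon $C$, with speed $v_0+c_0$. Two dispersive waves return with wavenumbers $\pm k$ and speed $u$, where $k=2\sqrt{v_0^2-c_0^2}$ and $u=k^2/4v_0$. The two round-trip times, and the dispersion coefficient of the returning waves, are

$$\tau_P=L\frac{2v_0+c_0}{v_0^2-c_0^2},\qquad \tau_C=L\frac{2v_0-c_0}{v_0^2-c_0^2},\qquad b=\frac{8(2v_0^2+c_0^2)}{k^5}.\tag{3}$$

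The time $\tau_P$ is the $\tau_{RT}$ of (1).

The shapes of the horizons enter through the static equation

$$(nf')'=4n(c^2-v^2)f.\tag{4}$$

Let $f_1$ be the solution which decays at $-\infty$ and equals $\sin(kx+\delta_1)$ in the cavity. Let $f_2$ be the solution which decays at $+\infty$ and equals $\sin(k(L-x)+\delta_2)$ in the cavity. With the impedance $Z=c/n$, define for $j=1,2$

$$I_j=\int (v+Z_jn)f_j\,dx+\frac{v_0+Z_jn_0}{k}\cos\delta_j,\qquad T_j=\frac{n_0kZ_j}{4I_j^2},\qquad r_j=\frac{Z_j-Z_0}{Z_j+Z_0}.\tag{5}$$

The integral covers $x<0$ for $j=1$ and $x>L$ for $j=2$. We show below that $I_j\ne0$, so the sign of $f_j$ can be chosen to make $I_j>0$. We also show that $|\beta|^2\sim T_j/\omega$ at horizon $j$, with the flow reversed for $j=2$. Thus $T_j$ is the low-frequency Hawking temperature, including the gray-body factor. Finally, let

$$\Theta=kL+\delta_1+\delta_2,\qquad \rho=r_1r_2,\qquad K=2\sqrt{\frac{T_1T_2}{(1-r_1^2)(1-r_2^2)}}.\tag{6}$$

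We set $(\tau,G)=(\tau_C,\rho K)$ if $\rho\neq0$, and $(\tau,G)=(\tau_P,-K)$ if $\rho=0$.

Our main result is that, as $L\to\infty$,

$$\boxed{\;\Gamma_{\max}\tau=\max\Big\{W\big(\tau|G\sin\Theta|\big),\ \ln\big(\eta|G|\sqrt{bL}\big)\Big\}+o(1),\;}\tag{7}$$

with no restriction on $\Theta$. Here $W$ is the principal branch of the Lambert function, $W(X)e^{W(X)}=X$, familiar from delay equations [17]. The constant $\eta\approx0.851$ is the maximum of $|\sin y|/\sqrt y$, attained at $y_*\approx1.166$, where $\tan y_*=2y_*$. If $|\sin\Theta|$ is bounded away from zero, we obtain the dominant complex frequency itself, up to conjugation:

$$\lambda\tau=W(G\tau\sin\Theta)+O(L^{-\alpha})\tag{8}$$

for some $\alpha>0$.

The proof has three stages. We show that the fastest modes have $\lambda\to0$, derive their round-trip equation, and locate its rightmost root. All implied constants may depend on the horizon shapes, but not on $L$.

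We begin with the energy density in the frame of the fluid,

$$\mathcal E=n\left(\tfrac12|a_x|^2+\tfrac12|\varphi_x|^2+2c^2|a|^2\right).$$

It obeys

$$\partial_t\mathcal E+\partial_xF=-nv'\left(|a_x|^2+|\varphi_x|^2\right)+4nvcc'|a|^2,\tag{9}$$

where $F=v\mathcal E-n\,\mathrm{Re}(\bar a_xDa+\bar\varphi_xD\varphi)$. This is a linearized relative-energy balance, of the kind known for capillary fluids [18]. To verify it, write $\partial_t\mathcal E+\partial_x(v\mathcal E)=nD(\mathcal E/n)$ and use $D\partial_x=\partial_xD-v'\partial_x$. After the total derivative is separated, the terms without $v'$ or $c'$ cancel by (2).

Equation (2) also conserves the laboratory energy $\int(\mathcal E+2J\,\mathrm{Re}\,\bar a\varphi_x)\,dx$, which must therefore vanish for a lasing mode. With $\|a\|^2=\int n|a|^2dx$, this reads

$$\|a'\|^2+\|\varphi'+2va\|^2=4\int n(v^2-c^2)|a|^2dx .$$

Since $v\le v_0$, we have $\|a'\|\le2v_0\|a\|$ and $\|\varphi'\|\le4v_0\|a\|$. Multiplying the first equation of (2) by $n\bar a$ and integrating gives

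$$|\lambda|\le6v_0^2.\tag{10}$$

Next we classify the waves $e^{\lambda t+sx}$ in a uniform region. They satisfy

$$(\lambda+vs)^2=c^2s^2-s^4/4,\tag{11}$$

with $(a,\varphi)\propto(s^2,-2(\lambda+vs))$. For $\Gamma>0$ no root $s$ is imaginary. Counting at large real $\lambda$ then shows that two roots have $\mathrm{Re}\,s<0$ and two have $\mathrm{Re}\,s>0$. We call these right-going and left-going, respectively. Each pair spans a plane in the four-dimensional space of solutions. The functions $\lambda(s)=-vs\pm s\sqrt{c^2-s^2/4}$ are analytic for $|\mathrm{Re}\,s|<2c$, and imaginary for imaginary $s$. The roots are bounded in the range (10), so

$$|\mathrm{Re}\,s|\ge\nu\Gamma\tag{12}$$

for some constant $\nu>0$.

For $\lambda=-i\omega$ with real $\omega\ne0$, put $s=ip$. Then (11) becomes $\omega=vp\pm p\sqrt{c^2+p^2/4}$. Its roots are simple, except in the cavity at the two extrema of the branch with the minus sign. These extrema are nondegenerate, so for $\Gamma>0$ the double root splits into one right-going and one left-going root. The two right-going roots therefore have distinct limits as $\Gamma\to0$, as do the two left-going roots. Hence both planes extend continuously to $\Gamma=0$, $\lambda\ne0$.

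For real $p$, substitution gives $\mathcal E=np^2|\varphi|^2$ and $F=\mathcal E\,d\omega/dp$. At real frequency, (9) makes $F$ constant in a uniform region, so only products of waves with $s_i+\bar s_j=0$ contribute to it. Thus $F\ge0$ on the right-going plane, and $F\le0$ on the left-going plane.

Now consider either horizon alone, with the cavity extended to infinity. We need the following property, which was found numerically for $\Gamma>0$ at a step-like white hole [19]: *for $\Gamma\ge0$ and $\lambda\neq0$, no nonzero solution is both left-going on the left and right-going on the right.*

For the black hole horizon, the right side of (9) is nonpositive. If $\Gamma>0$, such a solution decays at both ends, so $2\Gamma\int\mathcal E\,dx\le0$ and the solution vanishes. If $\Gamma=0$, then $F$ is nonincreasing in $x$, while $F\le0$ on the left and $F\ge0$ on the right. Both terms on the right of (9) must then vanish everywhere. If $v'>0$ on some interval, then $a_x=\varphi_x=0$ there, and (2) gives $a=\varphi=0$. Otherwise $n$ is constant, and $c'<0$ on some interval. There $a=0$, so $\varphi''=0$ and $\lambda\varphi+v\varphi'=0$, which gives $\varphi=0$. A solution which vanishes on an interval vanishes identically.

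For the inner horizon we reverse the flow, which gives the mirror image of a black hole horizon. If $(\tilde a,\tilde\varphi)$ solves (2) with $v\to-v$ and the same $\lambda$, differentiation shows that the nondegenerate pairing

$$n\left(a'\tilde a-a\tilde a'-\varphi'\tilde\varphi+\varphi\tilde\varphi'\right)-2J(a\tilde\varphi+\tilde a\varphi)$$

is independent of $x$. For $\Gamma>0$, the planes of solutions of the two problems which decay at the same end thus annihilate each other. By continuity this persists at $\Gamma=0$. Two planes in four dimensions are complementary if and only if their annihilators are, so the property holds for the inner horizon as well.

We can now define the reflection matrices. Let $U_1$ be the plane of solutions which are left-going for $x<-\ell$. We have shown that it is complementary to the right-going plane of the cavity. Let $-R_1$ be the projection onto the latter plane along $U_1$, evaluated at $x=0$. A solution lies in $U_1$ exactly when $R_1$ maps its left-going cavity part to its right-going part. The plane $U_2$ of solutions which are right-going for $x>L+\ell$ defines $R_2$ at $x=L$ in the same way. Both maps are continuous for $\Gamma\ge0$, $\lambda\ne0$. The lasing modes are exactly the solutions of

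$$\det(1-M)=1-\mathrm{tr}\,M+\det M=0,\qquad M=R_1E_lR_2E_r,\tag{13}$$

where $E_r$ carries the right-going waves from $0$ to $L$, and $E_l$ carries the left-going waves back. Such decompositions are standard for long domains [20].

Suppose that a sequence of lasing modes has $\Gamma L\to\infty$ and $\lambda\to\lambda_*\ne0$. Then $R_1$ and $R_2$ remain bounded, while $E_r$ and $E_l$ tend to zero. The latter is immediate if $\mathrm{Re}\,\lambda_*>0$. For imaginary $\lambda_*$ it follows from (12), since the two roots in each plane stay distinct. Hence $M\to0$, which contradicts (13). In view of (10), we conclude that

$$\Gamma L\to\infty\quad\text{implies}\quad\lambda\to0.\tag{14}$$

To study small $\lambda$, we introduce the integrated density perturbation $q=-n(\varphi'+2va)/\lambda$. For $\lambda\ne0$, (2) is equivalent to

$$q'=2na,\qquad\varphi'=-2va-\frac{\lambda q}{n},\qquad(na')'-4n(c^2-v^2)a=-2\lambda(vq-n\varphi).\tag{15}$$

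In each uniform region, this system has four independent waves which are analytic at $\lambda=0$. Two are sound waves, with

$$s=-\frac{\lambda}{v\mp c}+O(\lambda^3),\qquad(q,\varphi,a)=\Big(1,\ \mp Z+O(\lambda^2),\ \frac{s}{2n}\Big)e^{sx}.$$

In the cavity, the upper sign gives $s_P$ and the lower sign gives $s_C$. The other two roots are simple at $\lambda=0$. They are evanescent outside the cavity. Inside, expansion of (11) gives $s=d\pm i\kappa$, with

$$d=\lambda/u+O(\lambda^3),\qquad\kappa=k+b\lambda^2+O(\lambda^4).$$

Equation (11) is real, and invariant under $(\lambda,s)\to(-\lambda,-s)$. Therefore $s_P$, $s_C$ and $d$ are odd in $\lambda$, $\kappa$ is even, and all four have real Taylor coefficients.

We first compute $R_1$. Write the dispersive part of $a$ in the cavity as $e^{dx}[A_c\cos(\kappa x+\delta_1)+A_s\sin(\kappa x+\delta_1)]$. The plane $U_1$ is spanned by the evanescent wave and the escaping sound wave. At $\lambda=0$ the evanescent wave has $a=f_1$, so its amplitudes are $A_s=1+O(\lambda)$ and $A_c=O(\lambda)$. At $\lambda=0$ the escaping wave is $(q,\varphi,a)=(1,-Z_1,0)$ for all $x$. To first order it has $a=\lambda h$, and (4) and (15) give

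$$\left[n(f_1h'-f_1'h)\right]'=-2(v+Z_1n)f_1 .$$

We integrate from $-\infty$, where $h$ is constant, to a point in the cavity, where $h$ is a constant plus a sinusoid. We then average that point over one period. The right side gives $-2I_1$, and the left side gives $-n_0k$ times the cosine coefficient of $h$. The escaping wave therefore has

$$A_c=\frac{2I_1\lambda}{n_0k}+O(\lambda^2),\qquad A_s=O(\lambda).\tag{16}$$

If $I_1$ were zero, subtracting an $O(\lambda)$ multiple of the evanescent wave would make both amplitudes $O(\lambda^2)$. At real frequency we would then have $F\ge-O(\omega^4)$ in the cavity, but $F\sim-n_1Z_1^2\omega^2/(c_1-v_1)$ upstream. This is impossible, since $F$ is nonincreasing. Thus $I_1\ne0$. The same argument for the reversed flow gives $I_2\ne0$.

We now invert the $2\times2$ matrix of amplitudes. Incoming waves $(A_c,A_s)$ produce the escaping wave with coefficient $n_0kA_c/(2I_1\lambda)$, plus a bounded combination of the two basis solutions. The amplitudes of $q$ in the $P$ and $C$ waves are therefore

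$$\begin{pmatrix}B_P\\B_C\end{pmatrix}=\frac{n_0kA_c}{4Z_0I_1\lambda}\begin{pmatrix}Z_0+Z_1\\Z_0-Z_1\end{pmatrix}+O(|A_c|+|A_s|).\tag{17}$$

The pole has rank one, so $\det R_1=O(1/\lambda)$.

This calculation also identifies the temperature. The flux of quanta in a wave is proportional to $|F|/|\omega-vp|$. To leading order, this is $\omega Z_1|q|^2$ for the escaping wave, and $n_0k$ for a single dispersive wave with $|a|=1$. The latter wave has $|A_c|=1$, so the ratio of the fluxes is $|\beta|^2\sim T_1/\omega$. As a check, for a sudden step in $c$ at uniform density, (5) gives

$$T_1=\frac{2c_1(c_1-v)(v^2-c_0^2)^{3/2}}{(c_1+v)(c_1^2-c_0^2)},$$

which is the known result [21].

We turn to $R_2$. At $\lambda=0$, the plane $U_2$ is spanned by $(q,\varphi,a)=(1,Z_2,0)$ and by

$$(q,\varphi,a)=\Big(-2\int_x^\infty nf_2,\ \ 2\int_x^\infty vf_2,\ \ f_2\Big).$$

The average of $\varphi-Z_2q$ over a cavity period, which isolates the sound waves, is $0$ for the first solution and $2I_2$ for the second. Thus $R_2$ is analytic at $\lambda=0$, where it reflects incident sound amplitudes $B_P,B_C$ into

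$$a=\frac{(Z_0-Z_2)B_C-(Z_0+Z_2)B_P}{2I_2}\,f_2 .\tag{18}$$

This map has rank one, so $\det R_2=O(\lambda)$.

When the dispersive amplitudes of $f_2$ at $x=L$ are propagated back to $x=0$, they give $A_c=e^{-dL}\sin(\kappa L+\delta_1+\delta_2)$. Together with (17) and (18), this determines the part of $\mathrm{tr}\,M$ which contains the pole. Its prefactor is $n_0k(Z_0+Z_1)(Z_0+Z_2)/(8Z_0I_1I_2)$, which equals $K$. The remaining terms of $\mathrm{tr}\,M$, as well as $\det M$, are bounded coefficients times propagation factors. By (12) they are $O(e^{-\nu\Gamma L})$. For $\Gamma>0$ and $\lambda$ in a fixed small disk, (13) therefore becomes

$$\lambda\left[1+O(e^{-\nu\Gamma L})\right]=-K\sin(\Theta+z)\left(e^{-\sigma_P}-\rho\,e^{-\sigma_C}\right),\tag{19}$$

where the error term is analytic in $\lambda$, and

$$\sigma_{P,C}=(d-s_{P,C})L=\lambda\tau_{P,C}+O(L\lambda^3),\qquad z=(\kappa-k)L=bL\lambda^2\left[1+O(\lambda^2)\right].$$

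Equation (19) is the round-trip equation which replaces (1).

The parities noted above imply $\mathrm{Re}\,\sigma_{P,C}=\Gamma\tau_{P,C}[1+O(|\lambda|^2)]$ and $\mathrm{Im}\,z=O(\Gamma L|\lambda|)$. Since $\tau_C<\tau_P$, the $C$ term dominates at large $\Gamma L$ unless $\rho=0$. In either case, for large $\Gamma L$ and a possibly smaller $\nu$,

$$\lambda e^{\sigma}=G\sin(\Theta+z)\left[1+O(e^{-\nu\Gamma L})\right],\tag{20}$$

where $\sigma$ is the exponent belonging to $\tau$.

We now prove (7). Call the two entries of the maximum $w_1$ and $w_2$. It suffices to consider an arbitrary sequence $L\to\infty$, and we may pass to subsequences.

For the lower bound, suppose first that $w_1\ge w_2$. Then $|\sin\Theta|$ is at least of order $L^{-1/2}$. We choose $\lambda_0\tau=w_1+i\arg(G\sin\Theta)$. Near this point $z=O(\ln^2L/L)$, which is negligible compared with $\sin\Theta$. If instead $w_1<w_2$, then $\sin\Theta\to0$. We choose $\lambda_0=w_2/\tau+i\omega_0$, with $\omega_0$ within $\pi/\tau$ of $\sqrt{y_*/bL}$, so that $z\to-y_*$. The moduli of the two sides of (20) then agree asymptotically, and the freedom in $\omega_0$ lets us match their phases.

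In both cases, put $\lambda=\lambda_0+\zeta/\tau$. The ratio of the two sides of (20) is analytic in $\zeta$, and tends to $e^\zeta$ uniformly for $|\zeta|\le1$. By Hurwitz's theorem, it equals 1 at some $\zeta\to0$. Thus $\Gamma_{\max}\tau\ge\max(w_1,w_2)-o(1)$.

For the upper bound, take any lasing modes with $\Gamma\tau\ge\max(w_1,w_2)-1$. Then $e^{\Gamma\tau}$ is at least of order $\sqrt L$. By (14), $\lambda\to0$, so (20) applies. Its modulus gives $|\lambda|e^{\Gamma\tau(1-o(1))}=O(1)$. It follows that $|\lambda|\le L^{-1/2+o(1)}$ and, since $|\lambda|\ge\Gamma\geq 1/L$, that $\Gamma\tau=O(\ln L)$. Hence $\sigma=\lambda\tau+o(1)$ and $\mathrm{Im}\,z=O(|\lambda|\ln L)$. We insert

$$|\sin(\Theta+z)|\le|\sin\Theta|+|\sin\mathrm{Re}\,z|+O(|\lambda|\ln L)$$

in (20). The last term contributes only $O(\ln L)$ to $e^{\Gamma\tau}$, so

$$[1-o(1)]\,e^{\Gamma\tau}\le\frac{|G\sin\Theta|}{|\lambda|}+\frac{|G\sin\mathrm{Re}\,z|}{|\lambda|}.\tag{21}$$

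If $|\lambda|\sqrt L\to0$, the second term is $O(L|\lambda|)=o(\sqrt L)$ and can be absorbed on the left. Using $|\lambda|\ge\Gamma$, we obtain $\Gamma\tau\le w_1+o(1)$.

If $|\lambda|\sqrt L$ is bounded below, the first term is $O(\sqrt L\,|\sin\Theta|)$. The second is at most $[1+o(1)]e^{w_2}$, by the definition of $\eta$. Thus $e^{\Gamma\tau}=O(\sqrt L)$, which is compatible with $\Gamma\tau\ge w_1-1$ only if $\sin\Theta\to0$. The first term is then negligible, and $\Gamma\tau\le w_2+o(1)$. This proves (7).

To obtain (8), let $|\sin\Theta|$ be bounded below. Then $w_1=\ln L-\ln\ln L+O(1)$, and (20) gives $\lambda=O(\ln L/L)$ for the modes just considered. With $\xi=\lambda\tau$ and $X=G\tau\sin\Theta$, (20) reads $\xi e^\xi=X[1+O(L^{-\alpha})]$. The derivative of $\xi+\ln\xi$ tends to 1, so each of these modes lies within $O(L^{-\alpha})$ of a solution of $\xi e^\xi=X$. Conversely, Rouché's theorem gives exactly one mode near each such solution. The solutions obey

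$$|\xi|e^{\mathrm{Re}\,\xi}=|X|,\qquad \mathrm{Im}\,\xi+\arg\xi\equiv\arg X\pmod{2\pi}.$$

Their real parts therefore decrease as $|\mathrm{Im}\,\xi|$ increases. The principal solution and its conjugate lead the others by at least a constant times $1/\ln^2L$, which exceeds the error. This proves (8).

These results change the picture behind (1) in three ways. First, the two horizons enter symmetrically, through $\sqrt{T_1T_2}$. A cold inner horizon reduces the gain just as a cold black hole horizon does.

Second, the relevant round trip is $\tau_C$ whenever $\rho\ne0$. This includes every condensate with uniform coupling $g$, for which $Z\propto n^{-1/2}$ and $\rho>0$. By (17) the partner is produced with the larger amplitude, but the copropagating phonon arrives first. In a rapidly growing mode, the earlier arrival outweighs the weaker coupling. For comparison, inserting $\omega\sim1/L$ in (1) gives $1/\tau_L\sim(\ln L)/\tau_P$. Away from the zeros of $\sin\Theta$, the correct leading behavior is $2(\ln L)/\tau_C$. At Mach number 2, this is larger by a factor of $10/3$.

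Third, the character of the dominant mode depends on $\Theta$. By (8), it grows without oscillating when $G\sin\Theta>0$, and oscillates with frequency $\sim\pi/\tau$ when $G\sin\Theta<0$. The zeros of $\sin\Theta$ generalize the critical lengths found for steps [12]. At these lengths, (7) and (21) force $z\to-y_*$, so the dominant frequency is $\sim\sqrt{y_*/bL}$. This is of order $\sqrt L$ mode spacings above zero. Repeating the lower-bound construction with $y_*/4$, and the corresponding smaller gain, yields a slower lasing mode at half this frequency. The lowest mode therefore does not always dominate.

In conclusion, we have derived the growth rate of a long black hole laser in terms of the temperature, impedance mismatch and phase of each horizon. These follow from the background flow and the static equation (4). The result is theoretical and asymptotic. It concerns the linear stage of growth in a stationary flow with a uniform cavity, so it does not describe the short, evolving cavity of Ref. 5. The $C$ term of (19) overtakes the $P$ term only when $\Gamma(\tau_P-\tau_C)$ exceeds $\ln(1/|\rho|)$. For small $\rho$ this requires a very long cavity, and both terms should be retained until then. In a long stationary cavity, the rate is modulated with period $\pi/k$ in $L$, and the growth alternates between monotonic and oscillatory. These features could serve as quantitative tests of black hole lasing.

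---

1. S. W. Hawking, Nature **248**, 30 (1974).
2. W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).
3. L. J. Garay, J. R. Anglin, J. I. Cirac and P. Zoller, Phys. Rev. Lett. **85**, 4643 (2000).
4. S. Corley and T. Jacobson, Phys. Rev. D **59**, 124011 (1999).
5. J. Steinhauer, Nature Phys. **10**, 864 (2014).
6. Y.-H. Wang, T. Jacobson, M. Edwards and C. W. Clark, Phys. Rev. A **96**, 023616 (2017).
7. J. Steinhauer, arXiv:2110.06796.
8. J. R. M. de Nova and F. Sols, arXiv:2306.05458.
9. U. Leonhardt and T. G. Philbin, Lect. Notes Phys. **718**, 229 (2007).
10. A. Coutant and R. Parentani, Phys. Rev. D **81**, 084042 (2010).
11. S. Finazzi and R. Parentani, New J. Phys. **12**, 095015 (2010).
12. F. Michel and R. Parentani, Phys. Rev. D **88**, 125012 (2013).
13. J. R. M. de Nova, S. Finazzi and I. Carusotto, Phys. Rev. A **94**, 043616 (2016).
14. D. Bermudez and U. Leonhardt, arXiv:1808.02210.
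15. J. R. M. de Nova, P. F. Palacios, I. Carusotto and F. Sols, New J. Phys. **23**, 023040 (2021).
16. A. Coutant and S. Weinfurtner, arXiv:1707.09664.
17. R. M. Corless, G. H. Gonnet, D. E. G. Hare, D. J. Jeffrey and D. E. Knuth, Adv. Comput. Math. **5**, 329 (1996).
18. J. Giesselmann, C. Lattanzio and A. E. Tzavaras, Arch. Ration. Mech. Anal. **223**, 1427 (2017).
19. C. Mayoral et al., New J. Phys. **13**, 025007 (2011).
20. B. Sandstede and A. Scheel, Physica D **145**, 233 (2000).
21. A. Recati, N. Pavloff and I. Carusotto, Phys. Rev. A **80**, 043603 (2009).
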